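\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathcal V}
\renewcommand{\L}{\mathcal L}

\title{A short proof of the $3n/2$ bound for ordinary lines in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basit, Dvir, Saraf and Wolf proved that $n\geq 24$ points spanning $\CC^3$ determine at least $3n/2$ ordinary lines, unless all but one of them are coplanar. We give a short proof that works for all $n\geq 12$, which is the best possible range. It counts the edges of weighted tetrahedra, and needs only the Cauchy--Binet formula, the discriminant of a quadratic, and elementary calculus. It dispenses with the design matrices of the original proof, and also with the isotropic position and Gram matrix estimates in recent work of de Borbon and Panov and of Kroeker and Lund. The same count gives the other two theorems of Basit et al., with explicit constants.
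\end{abstract}

\section{Introduction}

Throughout, $\V=\{v_1,\dots,v_n\}$ is a nonempty set of $n$ points in $\CC^d$, $d\geq 2$, and $\L$ is the set of lines passing through at least two of them. For $l\in\L$ we write $|l|$ for the number of points of $\V$ on $l$, and $t_r$ is the number of lines with $|l|=r$. A line with $|l|=2$ is called \emph{ordinary}.

By the Sylvester--Gallai theorem, a finite non-collinear set in the real plane has an ordinary line. Green and Tao~\cite{gt} showed that it has at least $n/2$ of them when $n$ is large. In the complex plane there may be none. The smallest example is the Hesse configuration, formed by the nine inflection points of a smooth cubic. One more dimension restores the conclusion.

\begin{theorem}[Kelly~\cite{kelly}]
Every finite non-coplanar subset of $\CC^3$ has an ordinary line.
\end{theorem}

Kelly deduced this from an inequality of Hirzebruch~\cite{hir}. Elementary proofs were found by Elkies, Pretorius and Swanepoel~\cite{eps} and by Dvir, Saraf and Wigderson~\cite{dsw}. By refining the design matrix method of~\cite{dsw}, Basit, Dvir, Saraf and Wolf~\cite{bdsw} obtained the following theorem for $n\geq 24$. Our purpose is to give it a simpler proof.

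\begin{theorem}\label{th:main}
Suppose that $\V\subset\CC^3$ is not coplanar and $n\geq 12$. If some plane contains $n-1$ of the points, then $t_2\geq n-1$. Otherwise $t_2\geq\frac32 n$.
\end{theorem}

The number $12$ cannot be lowered.

\begin{example}
Take the Hesse configuration in a plane of $\CC^3$, and add two points off the plane that are collinear with one of the nine. Then $n=11$, no plane contains ten points, and $t_2=16<\frac32 n$.
\end{example}

Two further theorems are proved in~\cite{bdsw}, for large $n$ and with unspecified constants. The first, which takes the most work there, accounts for lines with four or more points. The second is a quadratic bound in four dimensions. We obtain both for every $n$.

\begin{theorem}\label{th:refined}
If $\V\subset\CC^3$ has at most $n/2$ points in each plane, then
$t_2\geq\frac32 n+\frac18\sum_{r\geq4}r^2t_r$.
\end{theorem}

\begin{theorem}\label{th:four}
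If $\V\subset\CC^4$ has at most $n/2$ points in each three dimensional affine subspace, then $t_2\geq n^2/10$.
\end{theorem}

All three come from one inequality. Call $\V\subset\CC^d$ \emph{spread} if, for $0\leq k<d$, every $k$-dimensional affine subspace contains at most $\frac{k+1}{d+1}n$ of its points.

\begin{theorem}\label{th:squares}
If $\V\subset\CC^d$ is spread, then $\displaystyle\sum_{l\in\L}|l|^2\geq\frac{2d}{d+1}\,n^2$.
\end{theorem}

This inequality is known. For $d=2$ it is equivalent to Langer's inequality~\cite{langer}, and in general it is due to de Borbon and Panov~\cite{dbp1}, who used parabolic bundles. They later gave a much shorter proof from the Kempf--Ness theorem and the frame potential inequality~\cite[Corollary~4.1]{dbp2}. Kroeker and Lund~\cite{kl} gave a similar proof based on Barthe's theorem~\cite{barthe} on radial isotropic position, and deduced that $t_2\geq\frac32n$ for spread sets in $\CC^3$~\cite[Corollary~1.1]{kl}. With an additional fourth moment argument they also proved a quadratic bound in $\CC^3$, which supersedes the linear one for large spread sets.

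These two papers are the closest earlier work and, to our knowledge, provide the simplest existing route to Theorem~\ref{th:main}. Our contribution is a more direct proof of Theorem~\ref{th:squares}, which we give in full. The step from there to Theorem~\ref{th:main} is a short count.

\paragraph{Organization:} Section~\ref{sec:overview} describes the argument and compares it with the earlier ones. Section~\ref{sec:prelims} records two standard facts, and Section~\ref{sec:mass} proves Theorem~\ref{th:squares}. Theorems~\ref{th:main} and~\ref{th:four} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{th:refined} in Section~\ref{sec:refined}.

\section{Proof overview}\label{sec:overview}

Let $d=3$. Give the points positive weights with product $1$. The \emph{mass} of a tetrahedron with vertices in $\V$ is its squared determinant times the product of its four weights. Suppose for the moment that some choice of weights minimizes the total mass, and draw a tetrahedron with probability proportional to its mass. Let $X\in\{0,1,2\}$ be the number of its vertices on a given line $l$.

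Rescaling the weights on $l$, and then restoring the product to $1$, cannot lower the total mass. This forces $\mathbb E X=4|l|/n$. The generating function of $X$ is a quadratic with real roots, and this forces $\Pr[X=2]\leq(\mathbb EX/2)^2$. Since every tetrahedron has six edges,
\[
6=\sum_{l\in\L}\Pr[\text{some edge lies on }l]\leq\sum_{l\in\L}\Big(\frac{2|l|}{n}\Big)^2 .
\]
This is Theorem~\ref{th:squares} for $d=3$.

The proofs in~\cite{dbp2,kl} have two stages. They first find a change of coordinates after which the normalized point vectors are isotropic, or nearly so. They then estimate the pairwise inner products, globally and on each line, by spectral inequalities. Here we construct no change of coordinates and estimate no inner product of two points. In place of the existence theorem for isotropic position, we need only that the total mass stays away from zero, and a single greedily chosen tetrahedron shows this.

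The ingredients have a history. The infimum of the total mass is the quantity that Barthe~\cite{barthe} optimizes to reach isotropic position, and it is a capacity in the sense of Gurvits~\cite{gurvits}. The criterion for its positivity is known (see~\cite{barthe,cll}), and the greedy argument is standard. Real-rootedness is a basic property of determinantal measures~\cite{hkpv}, and it plays the role of the rank two frame estimate of~\cite{dbp2,kl}. The new step is to apply minimality to one line at a time and then count edges.

\section{Preliminaries}\label{sec:prelims}

\subsection{The Cauchy--Binet formula}

For column vectors $u_1,\dots,u_n\in\CC^D$ and scalars $w_1,\dots,w_n\in\CC$, the Cauchy--Binet formula states that
\begin{equation}\label{eq:cb}
\det\Big(\sum_{i=1}^n w_i\,u_iu_i^*\Big)=\sum_{I\subseteq[n],\ |I|=D}\big|\det(u_i)_{i\in I}\big|^2\prod_{i\in I}w_i ,
\end{equation}
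where $u^*$ is the conjugate transpose of $u$.

\subsection{Lines leaving a subspace}

Sets that are not spread are handled by a familiar count. Versions of it appear in~\cite[Section~1]{bdsw} and~\cite[Lemma~6.3]{kl}.

\begin{lemma}\label{le:cross}
Let $H$ be an affine subspace containing exactly $m$ points of $\V$. Suppose that, for every $p\in\V\setminus H$, the affine span of $H\cup\{p\}$ contains at most $s$ points of $\V\setminus H$. Then $t_2\geq(n-m)(m-s+1)$.
\end{lemma}

\begin{proof}
Fix $p\in\V\setminus H$. The $m$ lines from $p$ to the points of $\V\cap H$ are distinct, meet $H$ once each, and lie in the span of $H\cup\{p\}$. At most $s-1$ of them contain another point of $\V\setminus H$, and the rest are ordinary. Different choices of $p$ give different ordinary lines.
\end{proof}

\section{The mass of a simplex}\label{sec:mass}

In this section $\V\subset\CC^d$ is spread, and so affinely spans $\CC^d$. Put $D=d+1$ and $u_i=(v_i,1)\in\CC^D$.

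\begin{definition}
A \emph{simplex} is a set $B$ of $D$ affinely independent points of $\V$. Given positive weights $w=(w_1,\dots,w_n)$, its \emph{mass} is
\[
\mu_w(B)=\Delta_B\prod_{v_i\in B}w_i,\qquad\text{where}\quad\Delta_B=\big|\det(u_i)_{v_i\in B}\big|^2>0 .
\]
The \emph{total mass} is $F(w)=\sum_B\mu_w(B)$. We let $\kappa$ be the infimum of $F(w)$ subject to $w_1\cdots w_n=1$.
\end{definition}

\begin{lemma}\label{le:positive}
$\kappa>0$.
\end{lemma}

\begin{proof}
Let $w_1\cdots w_n=1$, and relabel the points so that $w_1\geq\dots\geq w_n$. Put $i_0=1$. For $k=1,\dots,d$, let $v_{i_k}$ be the first point outside the affine span of $v_{i_0},\dots,v_{i_{k-1}}$. That span has dimension $k-1$, so it contains at most $kn/D$ points. Hence $i_k-1\leq kn/D$ for $0\leq k\leq d$.

List the weights in order, writing each one $D$ times, and cut the list into blocks $0,\dots,d$ of length $n$. The first copy of $w_{i_k}$ is preceded by $D(i_k-1)\leq kn$ entries, so $w_{i_k}$ is at least as large as every entry of block $k$. Therefore
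\[
(w_{i_0}\cdots w_{i_d})^n\geq(w_1\cdots w_n)^D=1 .
\]
The simplex $\{v_{i_0},\dots,v_{i_d}\}$ alone now gives $F(w)\geq\min_B\Delta_B$.
\end{proof}

A simplex has at most two vertices on a line $l$. Multiplying the weights of the points on $l$ by $x$ thus turns the total mass into a polynomial of degree at most two,
\[
q_{l,w}(x)=\sum_B\mu_w(B)\,x^{|B\cap l|}.
\]

\begin{lemma}\label{le:disc}
If $q_{l,w}(x)=a+bx+cx^2$, then $4ac\leq b^2$.
\end{lemma}

\begin{proof}
It suffices to show that every complex root $x$ is real. By~\eqref{eq:cb}, $q_{l,w}(x)=\det(P+xQ)$, where $P$ and $Q$ are the sums of $w_iu_iu_i^*$ over the points off $l$ and on $l$ respectively. At a root there is a vector $z\neq0$ with $(P+xQ)z=0$, and so
\[
z^*Pz+x\,z^*Qz=0 .
\]
The numbers $z^*Pz$ and $z^*Qz$ are real. Their sum $\sum_iw_i|z^*u_i|^2$ is positive, because the $u_i$ span $\CC^D$. Hence $z^*Qz\neq0$ and $x$ is real.
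\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:squares}]
Take a sequence of weight vectors $w$, each with product $1$, along which $F(w)\to\kappa$. The masses are bounded, so after passing to a subsequence each $\mu_w(B)$ tends to a limit $\mu(B)$, and $\sum_B\mu(B)=\kappa$.

Fix $l\in\L$ and write
\[
q(x)=\lim q_{l,w}(x)=\sum_B\mu(B)\,x^{|B\cap l|}=a_l+b_lx+c_lx^2 .
\]
For $x>0$, multiply the weights on $l$ by $x$, and then multiply all the weights by $x^{-|l|/n}$. The product is again $1$, so the new total mass $x^{-D|l|/n}q_{l,w}(x)$ is at least $\kappa$. In the limit,
\[
q(x)\geq\kappa\,x^{D|l|/n}\qquad\text{for all }x>0,
\]
with equality at $x=1$. The two sides therefore have the same derivative at $x=1$, that is, $b_l+2c_l=\kappa D|l|/n$. Lemma~\ref{le:disc} gives $4a_lc_l\leq b_l^2$ in the limit, and hence
\[
4\kappa c_l=4(a_l+b_l+c_l)c_l\leq(b_l+2c_l)^2=\Big(\frac{\kappa D|l|}{n}\Big)^2 .
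\]

Now $c_l$ is the mass of the simplices with an edge on $l$. Each simplex has $\binom D2$ edges, lying on distinct lines, so $\sum_lc_l=\binom D2\kappa$. Summing the last display over $l$ gives
\[
4\binom D2\kappa^2\leq\frac{\kappa^2D^2}{n^2}\sum_{l\in\L}|l|^2 .
\]
By Lemma~\ref{le:positive} we may divide by $\kappa^2$, and the theorem follows.
\end{proof}

\begin{corollary}\label{co:spread}
If $\V\subset\CC^d$ is spread, then
\[
t_2\geq\frac{d-3}{2(d+1)}\,n^2+\frac32n+\frac12\sum_{r\geq4}r(r-3)\,t_r .
\]
\end{corollary}

\begin{proof}
Counting pairs of points gives $\sum_rr(r-1)t_r=n(n-1)$. Since $r^2=\frac32r(r-1)-\frac12r(r-3)$, we get
\[
\sum_{l\in\L}|l|^2=\frac32n(n-1)+t_2-\frac12\sum_{r\geq4}r(r-3)\,t_r .
\]
Now apply Theorem~\ref{th:squares}.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:four}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}

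\begin{restate}{th:main}
Suppose that $\V\subset\CC^3$ is not coplanar and $n\geq 12$. If some plane contains $n-1$ of the points, then $t_2\geq n-1$. Otherwise $t_2\geq\frac32 n$.
\end{restate}

\begin{proof}
Take a plane containing as many points as possible, and let $k\geq1$ be the number of points off it. Lemma~\ref{le:cross} with $m=n-k$ and $s=k$ gives
\[
t_2\geq k(n-2k+1).
\]
For $k=1$ this is $n-1$. On the interval $2\leq k\leq(n-3)/2$ the right side is concave in $k$ and equals $2n-6$ at both ends. There we get $t_2\geq2n-6\geq\frac32n$.

In the remaining case $k\geq(n-2)/2$, so every plane contains at most $n/2+1\leq3n/4$ points. A line and a point of $\V$ off it lie in a common plane, so every line contains at most $n/2$ points. As $1\leq n/4$, the set $\V$ is spread, and Corollary~\ref{co:spread} gives $t_2\geq\frac32n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:four}}

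Here we use Lemma~\ref{le:cross} in the following form.

\begin{lemma}\label{le:notspread}
Let $0<\alpha<1$. If $\V\subset\CC^d$ has at most $\alpha n$ points in each hyperplane and is not spread, then $t_2\geq\frac{1-\alpha}{d+1}n^2$.
\end{lemma}

\begin{proof}
Among the subspaces violating the definition of a spread set, let $H$ have the largest dimension $k$, and let it contain $m$ points. Since $\V$ lies in no hyperplane, $n\geq d+1$, and so $k\geq1$. Thus $\frac{2n}{d+1}\leq\frac{k+1}{d+1}n<m\leq\alpha n$. Every subspace of dimension $k+1$ contains at most $\frac{k+2}{d+1}n$ points, by the choice of $H$ if $k+1<d$ and trivially if $k+1=d$. So Lemma~\ref{le:cross} applies with $s=\frac n{d+1}$, and gives $t_2\geq(1-\alpha)n\cdot\frac n{d+1}$.
\end{proof}

\begin{restate}{th:four}
If $\V\subset\CC^4$ has at most $n/2$ points in each three dimensional affine subspace, then $t_2\geq n^2/10$.
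\end{restate}

\begin{proof}
If $\V$ is spread, apply Corollary~\ref{co:spread} with $d=4$. If not, apply Lemma~\ref{le:notspread} with $\alpha=\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{th:refined}}\label{sec:refined}

\begin{restate}{th:refined}
If $\V\subset\CC^3$ has at most $n/2$ points in each plane, then
$t_2\geq\frac32 n+\frac18\sum_{r\geq4}r^2t_r$.
\end{restate}

\begin{proof}
The hypothesis forces $n\geq4$ and allows at most $n/2$ points on a line, so $\V$ is spread. Apply Corollary~\ref{co:spread}, and use $\frac12r(r-3)\geq\frac18r^2$ for $r\geq4$.
\end{proof}

It is remarked in~\cite{bdsw} that the fraction $\frac12$ in Theorems~\ref{th:refined} and~\ref{th:four} can be replaced by any $\alpha<1$, at a cost in the constants. This also follows from the above. For spread sets nothing changes. For other sets, Lemma~\ref{le:notspread} gives $t_2\geq\frac{1-\alpha}5n^2$ in $\CC^4$ and $t_2\geq\frac{1-\alpha}4n^2$ in $\CC^3$. Since $\sum_{r\geq4}r^2t_r\leq\frac43n^2$, the latter bound is at least $\frac32n+\frac{1-\alpha}8\sum_{r\geq4}r^2t_r$ once $n\geq18/(1-\alpha)$.

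\end{document}
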